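\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Pb}{\mathsf P}
\newcommand{\Pbar}{\overline{\mathsf P}}
\newcommand{\EV}{\mathsf E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Jc}{\mathcal J}
\newcommand{\A}{\mathbf A}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{Minimax sequential changepoint detection and identification\\ for all change points and all error rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper treats joint detection and identification of a change in dependent observations with several composite post-change hypotheses, under constraints on conditional probabilities of false alarm and misidentification. We find the first-order asymptotics of the pointwise and minimax moments of the detection delay. The maximum is taken over all change points, the error levels may vanish at unrelated rates, and the false alarm window is arbitrary. A single procedure, which uses one random deadline, is optimal in both senses. For two or more independent streams with atomless first observations, the deadline can be computed from the data. In general randomization cannot be avoided: we construct a model in which every nonrandomized procedure has exponentially larger minimax delay. For i.i.d.\ observations we also solve the problem under Lorden's criterion, with misidentification controlled at every change point.
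\end{abstract}

\section{Introduction}

In fault diagnosis, network surveillance and epidemic monitoring, an alarm is useful only if it comes with the correct type of change. Nikiforov \cite{N95} formulated this problem in a minimax setting for i.i.d.\ observations, and later \cite{N00,N03} required the probability of misidentification to be small for every change point. Lai \cite{L00} introduced window-limited rules for general stochastic systems. Bayesian versions were studied by Dayanik, Powell and Yamazaki \cite{DPY} for i.i.d.\ data and by Tartakovsky \cite{T21} for general independent streams. Warner and Fellouris \cite{WF22} observed that the argument of \cite{N00} controls misidentification only for certain change points. In \cite{WF23} they obtained control for all change points, together with asymptotic optimality, for i.i.d.\ channels with a single fault, provided that the false alarm rate vanishes sufficiently faster than the misidentification level.

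The closest work to ours is that of Pergamenchtchikov, Tartakovsky and Spivak \cite{PTS}, which extends the detection theory of \cite{PT19} to $N$ independent streams of dependent observations. Let $\beta_{i,i}$ bound the conditional probability of a false alarm of type $i$ in a window of length $m$, and let $\beta_{j,i}$ bound the probability of deciding $i$ when $j$ is true. They pose the problem of minimizing the conditional $r$th moment of the delay, maximized over all change points $k\ge0$. Their Theorem~3 solves it under three restrictions. The maximum runs only over $k=o(|\log\beta_{\max}|)$. The false alarm constraint must dominate, that is, $\max_j|\log\beta_{j,i}|\sim|\log\beta_{i,i}|$. The window and the monitoring horizon must be of size $\exp\{o(|\log\beta_{\max}|)\}$.

Our goal is to remove these restrictions, and also the assumption of independent streams. We show that for a change of type $i$ with parameter $\theta$ the minimax risk over all $k\ge0$ is asymptotic to the $r$th power of
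\begin{equation}\label{answer}
\max\left\{\frac{\log(m/\beta_{i,i})}{I(\theta)},\ \max_{j\ne i}\frac{|\log\beta_{j,i}|}{\min\{I(\theta),\ \inf_{\vartheta\in\Theta_j}I(\theta,\vartheta)\}}\right\},
\end{equation}
where $I(\theta)$ and $I(\theta,\vartheta)$ are the Kullback--Leibler rates against the pre-change law and against the alternative $\vartheta$. The lower bound in \cite{PTS} lacks the minimum in the denominator and is not attainable in general. A minimum of this kind is known in the Bayesian i.i.d.\ theory \cite{DPY}.

The main difficulty is the conditioning on no alarm before $k$. For large $k$ this event has exponentially small probability, so it may be concentrated on histories after which a change is hard to see. Lai's theory of detection \cite{L98} handles this by assumptions that hold conditionally on every history. We use only unconditional assumptions, as in \cite{PTS}. A random deadline makes the probability of survival almost independent of the data. Randomization for the conditional delay criterion goes back to Pollak \cite{P85}, who randomizes the initial value of a statistic; see \cite{Taj} for recent i.i.d.\ results. Here it affects the order of magnitude of the minimax risk.

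Sections~\ref{s:not} and~\ref{s:cond} contain the notation and the conditions. Section~\ref{s:proc} defines the procedure and bounds its error probabilities. Section~\ref{s:low} gives the lower bounds, and Section~\ref{s:up} proves the main result, Theorem~\ref{t:main}. Section~\ref{s:nonrand} shows when randomization can be removed and that sometimes it cannot. Section~\ref{s:ex} treats two examples. The second one solves the problem posed in \cite{WF22,WF23}.

\section{Basic notation}\label{s:not}

Let $(X_n)_{n\ge1}$ be the observations and $\Fc_n=\sigma(X_1,\dots,X_n)$. There are $N\ge1$ types of change, with parameter sets $\Theta_1,\dots,\Theta_N\subset\mathbb R^p$. A parameter always carries the label of its type. Under $\Pb^*$ the conditional density of $X_n$ given $\Fc_{n-1}$ is $f_n^*$. Under $\Pb_{k,\theta}$, $k\ge0$, it is $f_n^*$ for $n\le k$ and $f_{\theta,n}$ for $n>k$. The densities are jointly measurable, and $f_{\theta,n}$ vanishes where $f^*_n$ does. Thus $\Pb_{k,\theta}=\Pb^*$ on $\Fc_k$, and for $n>k$
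\[
Z_n^k(\theta)=\sum_{l=k+1}^n\log\frac{f_{\theta,l}(X_l\mid\Fc_{l-1})}{f^*_l(X_l\mid\Fc_{l-1})}=\log\frac{d\Pb_{k,\theta}}{d\Pb^*}\Big|_{\Fc_n}.
\]
The \emph{multistream model} of \cite{PTS} is the special case in which $X_n=(X_{1,n},\dots,X_{N,n})$, the $N$ streams are independent, and $\theta\in\Theta_i$ changes the law of stream $i$ only.

A procedure $\delta=(T,d)$ consists of a stopping time $T\ge1$, finite almost surely under every $\Pb_{k,\theta}$, and an $\Fc_T$-measurable decision $d\in\{1,\dots,N\}$. It is \emph{randomized} if the filtration is enlarged by a variable that is independent of the observations and has the same law under all hypotheses. Fix a matrix $\beta$ with entries in $(0,1)$, an integer $m\ge1$ and a horizon $m<k^*\le\infty$. The class $\Hc(\beta,k^*,m)$ consists of all procedures, randomized or not, such that for every $i$
\begin{align}
\Pb^*(T\le k+m,\ d=i\mid T>k)&\le\beta_{i,i},&&0\le k<k^*-m,\label{FA}\\
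\Pb_{k,\vartheta}(d=i\mid T>k)&\le\beta_{j,i},&&0\le k\le k^*,\ \vartheta\in\Theta_j,\ j\ne i.\label{MI}
\end{align}
Its nonrandomized members form the class $\Hc^\circ(\beta,k^*,m)$ considered in \cite{PTS}. Conditioning on a null event gives zero. For $r\ge1$ and $\theta\in\Theta_i$ the risk is
\[
\Rc_{k,\theta}(\delta)=\EV_{k,\theta}\big[(T-k)^r\mathbf 1_{\{d=i\}}\mid T>k\big].
\]

Let $\beta_{\max}$ and $\beta_{\min}$ be the largest and smallest entries of $\beta$. All limits in $\beta$ are taken as $\beta_{\max}\to0$, and $m$ may depend on $\beta$ in any way. For the lower bounds we assume that the constraints last longer than the delay:
\begin{equation}\label{hor}
k^*/|\log\beta_{\min}|\to\infty .
\end{equation}
This allows $k^*=\infty$, and it follows from condition $(\mathbf H_1)$ of \cite{PTS}. The letter $C$ denotes constants that do not depend on $\beta,m,k,n$.

\section{Main conditions}\label{s:cond}

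The lower bounds rest on a weak law of large numbers.

\medskip\noindent$(\A_1)$ \emph{For all $k\ge0$, $\theta\in\Theta_i$ and $\vartheta\in\Theta_j$, $j\ne i$, in $\Pb_{k,\theta}$-probability,
\[
n^{-1}Z^k_{k+n}(\theta)\to I(\theta),\qquad n^{-1}\big(Z^k_{k+n}(\theta)-Z^k_{k+n}(\vartheta)\big)\to I(\theta,\vartheta).
\]
The limits are finite constants, and the following numbers are positive:}
\[
\iota_i(\theta)=I(\theta),\qquad\iota_j(\theta)=\min\Big\{I(\theta),\inf_{\vartheta\in\Theta_j}I(\theta,\vartheta)\Big\},\quad j\ne i .
\]
For exponentially long windows we also need one tail to be uniform in $k$.

\medskip\noindent$(\A_1^*)$ \emph{For all $\theta$ and $\ve>0$, $\ \sup_k\Pb_{k,\theta}\big(Z^k_{k+n}(\theta)>(1+\ve)I(\theta)n\big)\to0$ as $n\to\infty$.}

\medskip
The remaining conditions concern the decision statistics. Let $W_i$ be a probability measure on $\Theta_i$, put $\omega_s=1/(s(s+1))$, and define
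\[
\Lambda_{i,n}=\sum_{l=0}^{n-1}\omega_{n-l}\int_{\Theta_i}e^{Z^l_n(u)}W_i(du),\qquad\text{so that}\quad\EV^*\Lambda_{i,n}\le1 .
\]
We use one of two denominators, the second in the multistream model only:
\begin{align}
\wh\Lambda_{j,n}&=1\vee\max_{0\le l<n}\ \omega_{n-l}^{-1}\sup_{u\in\Theta_j}e^{Z_n^l(u)},\label{den1}\\
\wh\Lambda_{j,n}&=1\vee\Lambda_{j,n}.\label{den2}
\end{align}
The suprema are assumed measurable. Put
\[
Y_{i,i,n}=\log\Lambda_{i,n},\qquad Y_{i,j,n}=\log(\Lambda_{i,n}/\wh\Lambda_{j,n})\quad(j\ne i),\qquad Y_{i,n}=\min_jY_{i,j,n}.
\]
Note that $Y_{i,j,n}\le Y_{i,i,n}$. Ratios of a mixture to a maximized likelihood are used in \cite{T21,PTS}. Our weights depend on the age $n-l$ of the putative change instead of its date, and are inverted in \eqref{den1}.

\medskip\noindent$(\A_2(r))$ \emph{For all $i,j$, $\theta\in\Theta_i$ and $\ve>0$,}
\[
\sum_{n\ge1}n^{r-1}\sup_{k}\Pb_{k,\theta}\big(Y_{i,j,k+n}<(1-\ve)\iota_j(\theta)n\big)<\infty .
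\]
$(\A_3)$ \emph{There are $\kappa>0$ and $C$ such that, for all $j$, $\vartheta\in\Theta_j$, $k\ge0$ and $i\ne j$,}
\[
\sum_{n\ge1}\Pb_{k,\vartheta}(Y_{j,k+n}<\kappa n)\le C,\qquad\sum_{n>k}\EV_{k,\vartheta}\,e^{Y_{i,j,n}}\le C .
\]

With \eqref{den1} the second half of $(\A_3)$ is automatic. Indeed, $\wh\Lambda_{j,n}\ge e^{Z^k_n(\vartheta)}/\omega_{n-k}$, so a change of measure gives $\EV_{k,\vartheta}e^{Y_{i,j,n}}\le\omega_{n-k}\EV^*\Lambda_{i,n}\le\omega_{n-k}$. With either denominator,
\begin{equation}\label{mean1}
\EV_{k,\vartheta}\,e^{Y_{i,j,n}}\le1,\qquad n>k,\ \vartheta\in\Theta_j,\ i\ne j,
\end{equation}
since in the multistream model stream $i$ keeps its pre-change law.

In the multistream model, $(\A_2(r))$ and $(\A_3)$ follow from the next condition. It is part of the hypotheses of \cite{PTS}: it consists of their positivity assumption, their condition on the weights, and the first half of their left-tail condition.

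\medskip\noindent$(\mathbf M)$ \emph{We have $\inf_\theta I(\theta)>0$, each $W_i$ charges every ball centered in $\Theta_i$, and for each $\ve>0$ there is $\zeta>0$ such that}
\[
\max_i\sup_{\theta\in\Theta_i}\sum_{n\ge1}n^{r-1}\sup_k\Pb_{k,\theta}\Big(\inf_{u\in\Theta_i,\,|u-\theta|<\zeta}Z^k_{k+n}(u)<(1-\ve)I(\theta)n\Big)<\infty .
\]

\begin{proposition}\label{p:multi}
In the multistream model, $(\A_1)$ implies $\iota_j(\theta)=I(\theta)$ for all $j$. Under $(\mathbf M)$ and with the choice \eqref{den2}, condition $(\A_2(r))$ holds with $\iota_j(\theta)=I(\theta)$. If in addition the sets $\Theta_i$ are bounded, then $(\A_3)$ holds.
\end{proposition}

\begin{proof}
Let $\theta\in\Theta_i$ and $\vartheta\in\Theta_j$, $j\ne i$. Stream $j$ has its pre-change law under $\Pb_{k,\theta}$, so $\Pb_{k,\theta}(Z^k_{k+n}(\vartheta)>\ve n)\le e^{-\ve n}$. Hence $I(\theta,\vartheta)\ge I(\theta)$.

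Let $w(\theta)>0$ be the $W_i$-measure of the $\zeta$-ball about $\theta$. Then $\log\Lambda_{i,k+n}$ is at least $\log(\omega_nw(\theta))$ plus the infimum in $(\mathbf M)$. Therefore
\begin{equation}\label{left}
\sum_nn^{r-1}\sup_k\Pb_{k,\theta}\big(\log\Lambda_{i,k+n}<(1-2\ve)I(\theta)n\big)<\infty .
\end{equation}
If $\Theta_i$ is bounded, finitely many balls of radius $\zeta/2$ centered in $\Theta_i$ cover it. Then $\inf w>0$, and the sum \eqref{left} is bounded uniformly in $\theta$. For $y\ge0$,
\begin{equation}\label{split}
\{Y_{i,j,k+n}<x\}\subset\{\log\Lambda_{i,k+n}<x+y\}\cup\{\log\Lambda_{j,k+n}>y\},
\end{equation}
and the last event has $\Pb_{k,\theta}$-probability at most $e^{-y}$. Taking $y=\ve I(\theta)n$ gives $(\A_2(r))$. Taking $\kappa=\inf I/4$, $x=y=\kappa n$ and $\ve=1/4$ gives the first half of $(\A_3)$. Finally, by independence of the streams,
\begin{equation}\label{inv}
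\EV_{k,\vartheta}\,e^{Y_{i,j,k+n}}\le\EV_{k,\vartheta}\,\wh\Lambda_{j,k+n}^{-1}\le e^{-2\kappa n}+\Pb_{k,\vartheta}(\log\Lambda_{j,k+n}<2\kappa n),
\end{equation}
and the sum of the right side over $n$ is uniformly bounded by \eqref{left}.
\end{proof}

\section{The detection-identification procedure}\label{s:proc}

Put $\gamma=|\log\beta_{\max}|^{-1/2}$ and define the thresholds
\[
a_{i,i}(n)=(1+\gamma)\log\frac{n\wedge m}{\beta_{i,i}},\qquad a_{i,j}(n)=(1+\gamma)|\log\beta_{j,i}|\quad(j\ne i),\qquad a_i(n)=\max_ja_{i,j}(n).
\]
Let $i_0$ minimize $a_i(m)$; this is the least constrained decision. Set
\[
\ell=\frac{a_{i_0}(m)}{1+\gamma},\qquad M=\lceil e^{(1+\gamma/2)\ell}\rceil,\qquad c=\log M,\qquad\eta=2/c .
\]
Since $\ell\ge\gamma^{-2}$, we have $\gamma\ell\ge\sqrt\ell$ and $\eta\le2\gamma^2$. Consequently, uniformly in $m$,
\begin{equation}\label{small}
Me^{-(1+\gamma)\ell}\to0,\quad\frac mM=o(\beta_{i_0,i_0}),\quad\frac cM=o(\beta_{j,i_0}),\quad\Big(\frac{C\beta_{j,i}^{1+\gamma}}{\gamma}\Big)^{1-\eta}=o(\beta_{j,i})
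\end{equation}
for all $i,j$. For the last relation use $(1+\gamma)(1-\eta)\ge1+\gamma/2$ and $\beta_{j,i}^{\gamma/2}\le e^{-1/(2\gamma)}$.

Let the \emph{deadline} $\tau\ge1$ be independent of the observations, with
\begin{equation}\label{geom}
\Pb(\tau>s)=e^{-s/M},\qquad s=0,1,\dots
\end{equation}
Write $S_{i,n}=\min_j(Y_{i,j,n}-a_{i,j}(n))$ and $V_n=\max_iY_{i,n}$. The procedure $\delta_\beta=(T,d)$ stops at the first time $n$ at which one of two alarms occurs.
\begin{itemize}
\item A \emph{regular alarm} occurs if $\max_iS_{i,n}>(\tau-n)^+/M$. The decision is a maximizing $i$.
\item Otherwise, a \emph{forced alarm} occurs if $n=\tau+(t-1)M$ for an integer $t\ge1$ and $V_n\le tc$. The decision is $i_0$.
\end{itemize}
Under $\Pb^*$ nearly all late alarms are forced, which is why survival says little about the data. After a change, the test on $V_n$ postpones the forced alarm while evidence accumulates.

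For an event $B$ determined by the observations, put $\Pbar(B)=\sup_s\Pb(B\mid\tau=s)$. At present $\Pbar(B)=\Pb(B)$; the notation prepares for Section~\ref{s:streams}, where $\tau$ depends on the data. Markov's inequality and $(\A_3)$ give, for $\vartheta\in\Theta_j$ and $i\ne j$,
\begin{align}
&\Pbar{}^*(Y_{l,l,n}>x)\le e^{-x}\qquad(1\le l\le N),\label{B1}\\
&\Pbar_{k,\vartheta}\Big(\sup_{n>k}Y_{i,j,n}>x\Big)\le Ce^{-x},\label{B2}\\
&\sum_{n\ge1}\Pbar_{k,\vartheta}(Y_{j,k+n}<\kappa n)\le C.\label{B3}
\end{align}
In this section the constants do not depend on the post-change parameter.

\begin{lemma}\label{l:cond}
Assume $(\A_3)$. For sufficiently small $\beta_{\max}$ and all $k\ge0$:
\begin{enumerate}
\item[(i)] $\Pb^*(T>k)\ge e^{-k/M}/2$;
\item[(ii)] $\Pb^*(\tau\le k\mid T>k)\le C/M$;
\item[(iii)] $\Pb(B\mid T>k)\le C\,\Pbar(B)^{1-\eta}$ for $\Pb=\Pb^*$ and for $\Pb=\Pb_{k,\theta}$;
\item[(iv)] $\Pb_{k,\theta}(T>k+n\mid T>k)\le C\exp\{a_i(k+n)-n/M\}$ for $\theta\in\Theta_i$ and $n\ge1$.
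\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\tau>k$, an alarm at a time $n\le k$ is regular. Since $S_{i,n}\le Y_{i,i,n}-a_i(n)$, it requires $Y_{i,i,n}>a_i(n)+(k-n)/M$ for some $i$. Considering $n\le m$ and $n>m$ separately, we see that $e^{-a_i(n)}\le(\beta_{i,i}/n)^{1+\gamma}+e^{-(1+\gamma)\ell}$. By \eqref{B1} and \eqref{small},
\[
\Pb^*(T\le k\mid\tau>k)\le N\big(2\beta_{\max}/\gamma+2Me^{-(1+\gamma)\ell}\big)\le1/2 .
\]

(ii), (iii) Split $\{\tau\le k\}$ into the events
\[
D_{k,t}=\{k-tM<\tau\le k-(t-1)M\},\quad t\ge1,\qquad\Pb(D_{k,t})\le e^{-k/M+t}.
\]
On $D_{k,t}\cap\{T>k\}$ there was no alarm at the time $s=\tau+(t-1)M\le k$, so $V_s>tc$. Given $\tau$, this has probability at most $Ne^{-tc}$ by \eqref{B1}. Thus
\[
\Pb^*(\tau\le k,\,T>k)\le Ne^{-k/M}\sum_{t\ge1}e^{t-tc}\le Ce^{-k/M}/M,
\]
and (ii) follows from (i). Similarly, with $v=\Pbar(B)$,
\[
\Pb(B,\,T>k)\le e^{-k/M}\Big(v+\sum_{t\ge1}e^t\min\{v,Ne^{-tc}\}\Big).
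\]
Since $\min\{v,Ne^{-tc}\}\le Nv^{1-\eta}e^{-2t}$, we obtain (iii).

(iv) Put $a=a_i(k+n)$ and $t_0=\lceil a/c\rceil$. We have $\Pb(\tau>k+n-(t_0-1)M)\le e^{-(k+n)/M+a/c}$. The complementary event is the union of the $D_{k+n,t}$ with $t\ge t_0$. On $D_{k+n,t}\cap\{T>k+n\}$ neither alarm occurred at $s=\tau+(t-1)M$. As $s\ge\tau$, this means that $S_{i,s}\le0$ and $V_s>tc$. The first inequality gives $Y_{i,s}\le a_i(s)\le tc$. Hence $Y_{j,s}>tc$ for some $j\ne i$. Given $\tau$, this has probability at most $Ce^{-tc}$, by \eqref{B1} if $s\le k$ and by \eqref{B2}, applied to $Y_{j,i,s}$, if $s>k$. Therefore
\[
\Pb_{k,\theta}(T>k+n)\le e^{-(k+n)/M}\Big(e^{a/c}+C\sum_{t\ge1}e^{t-tc}\Big),
\]
and (i) completes the proof.
\end{proof}

\begin{lemma}\label{l:class}
Assume $(\A_3)$. For sufficiently small $\beta_{\max}$ and every $m$, we have $\delta_\beta\in\Hc(\beta,\infty,m)$.
\end{lemma}

\begin{proof}
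The thresholds are bounded in $n$, so $T<\infty$ almost surely under $\Pb_{k,\theta}$ by Lemma~\ref{l:cond}(iv).

\emph{Regular alarms.} Decision $i$ at time $n$ requires $Y_{i,j,n}>a_{i,j}(n)$ for all $j$. By \eqref{B1}, the $\Pbar{}^*$-probability that this occurs for some $n\in(k,k+m]$ is at most
\[
\sum_{n\le m}(\beta_{i,i}/n)^{1+\gamma}+m(\beta_{i,i}/m)^{1+\gamma}\le3\beta_{i,i}^{1+\gamma}/\gamma .
\]
For $\vartheta\in\Theta_j$, $j\ne i$, the $\Pbar_{k,\vartheta}$-probability that it occurs for some $n>k$ is at most $C\beta_{j,i}^{1+\gamma}$, by \eqref{B2}. By Lemma~\ref{l:cond}(iii) and \eqref{small}, regular alarms contribute $o(\beta_{i,i})$ to \eqref{FA} and $o(\beta_{j,i})$ to \eqref{MI}.

\emph{Forced alarms.} These concern only $i=i_0$. A forced alarm by time $k+m$ requires $\tau\le k+m$. By Lemma~\ref{l:cond}(i) and (ii),
\[
\Pb^*(\tau\le k+m\mid T>k)\le C/M+2m/M=o(\beta_{i_0,i_0}).
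\]
Now let $\vartheta\in\Theta_j$, $j\ne i_0$. On $\{\tau>k\}$, a forced alarm at time $k+n$ requires two things. First, $\tau$ belongs to the set of $s>k$ with $s\equiv k+n\pmod M$, which has probability at most $2e^{-k/M}/M$. Second, $Y_{j,k+n}\le V_{k+n}<c+cn/M$. If $c/M\le\kappa/2$ and $n>2c/\kappa$, the second requirement implies $Y_{j,k+n}<\kappa n$. Summing over $n$ and using \eqref{B3}, we get
\begin{equation}\label{forced}
\Pb_{k,\vartheta}(\tau>k,\ \text{the alarm is forced})\le\frac{2e^{-k/M}}M\Big(\frac{2c}\kappa+C\Big).
\end{equation}
With Lemma~\ref{l:cond}(i) and (ii), forced alarms contribute at most $Cc/M=o(\beta_{j,i_0})$ to \eqref{MI}.
\end{proof}

\section{Information lower bounds}\label{s:low}

For $\theta\in\Theta_i$ and $0\le K\le\infty$ define
\[
b_\beta(K,\theta)=\max\left\{\frac1{I(\theta)}\log\frac{(K+1)\wedge m}{\beta_{i,i}},\ \max_{j\ne i}\frac{|\log\beta_{j,i}|}{\iota_j(\theta)}\right\}.
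\]
Thus $b_\beta(\infty,\theta)$ is \eqref{answer}, and $b_\beta(k,\theta)\sim b_\beta(0,\theta)=\max_j|\log\beta_{j,i}|/\iota_j(\theta)$ for fixed $k$. We abbreviate $\Hc(\beta,k^*,m)$ to $\Hc$.

\begin{theorem}\label{t:low}
Assume $(\A_1)$ and \eqref{hor}. For every $\theta$ and every fixed $k$,
\[
\inf_{\delta\in\Hc}\Rc_{k,\theta}(\delta)\ge(1-o(1))\,b^r_\beta(0,\theta).
\]
If $(\A_1^*)$ also holds, then for any $K=K_\beta\in\{0,1,\dots,\infty\}$
\[
\inf_{\delta\in\Hc}\sup_{k\le K}\Rc_{k,\theta}(\delta)\ge(1-o(1))\,b^r_\beta(K,\theta).
\]
\end{theorem}

\begin{proof}
Let $\theta\in\Theta_i$ and $0<\ve<1$. All estimates below are uniform in $\delta\in\Hc$. Covering $(0,t]$ by windows of length $m$, we get from \eqref{FA}
\begin{equation}\label{cover}
\Pb^*(T\le t,\ d=j)\le\lceil t/m\rceil\beta_{j,j},\qquad t<k^*,\ 1\le j\le N .
\end{equation}
If $k$ is fixed or $k\le m$, then \eqref{cover} and \eqref{MI} give $\Pb_{k,\theta}(T>k,\,d=i)\to1$. Hence $\Rc_{k,\theta}(\delta)\ge(1-o(1))n^r$ whenever
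\begin{equation}\label{goal}
\Pb_{k,\theta}(k<T\le k+n,\ d=i)\to0 .
\end{equation}
We prove \eqref{goal} for three choices of $n$. Each time we use the inequality
\begin{equation}\label{com}
\Pb_{k,\theta}(E)\le e^x\mathsf Q(E)+\Pb_{k,\theta}\Big(\log\frac{d\Pb_{k,\theta}}{d\mathsf Q}\Big|_{\Fc_t}>x\Big),\qquad E\in\Fc_t,
\end{equation}
which is not affected by randomization.

\emph{False alarms.} Take $n=\lfloor(1-\ve)|\log\beta_{i,i}|/I(\theta)\rfloor$, $\mathsf Q=\Pb^*$, $t=k+n$ and $x=(1+\ve)I(\theta)n$. By \eqref{cover} the first term of \eqref{com} is at most $(k+n)\beta_{i,i}^{\ve^2}\to0$. The second term vanishes by $(\A_1)$.

\emph{Misidentification.} Fix $\vartheta\in\Theta_j$, $j\ne i$, and an integer $q\ge1$. Put
\[
J=\Big(1-\frac1q\Big)I(\theta)+\frac1qI(\theta,\vartheta),\qquad n=\Big\lfloor\frac{(1-\ve)|\log\beta_{j,i}|}J\Big\rfloor,\qquad k_t=k+\lfloor tn/q\rfloor .
\]
For $1\le t\le q$, we compare the event $E_t=\{k_{t-1}<T\le k_t,\,d=i\}$ with a change of type $j$ at time $k_{t-1}$. By \eqref{MI} and \eqref{hor}, $\Pb_{k_{t-1},\vartheta}(E_t)\le\beta_{j,i}$. By $(\A_1)$, applied at the times $k_{t-1}$ and $k_t$,
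\[
\frac1n\Big(Z^k_{k_t}(\theta)-Z^{k_{t-1}}_{k_t}(\vartheta)\Big)\to\frac{(t-1)I(\theta)+I(\theta,\vartheta)}q\le J
\]
in $\Pb_{k,\theta}$-probability. So \eqref{com} with $x=(1+\ve)Jn$ gives $\Pb_{k,\theta}(E_t)\le\beta_{j,i}^{\ve^2}+o(1)$. Summing over $t$ proves \eqref{goal}. The infimum of $J$ over $q$ and $\vartheta$ is $\iota_j(\theta)$. Since $\ve$ is arbitrary, the first assertion follows.

\emph{The window.} We use Lai's pigeonhole argument \cite{L98}. Put $\mu=(K+1)\wedge m$ and $n=\lfloor(1-\ve)\log(\mu/\beta_{i,i})/I(\theta)\rfloor$. There is $k\le K\wedge m$ such that
\[
\Pb^*(k<T\le k+n,\ d=i)\le2n^2\beta_{i,i}/\mu .
\]
Indeed, if $\mu\le n$, then $n=O(|\log\beta_{i,i}|)$, and $k=0$ works by \eqref{cover}. If $\mu>n$, then $(0,\mu]$ contains at least $\mu/(2n)$ disjoint intervals of length $n$, and their probabilities add up to at most $\beta_{i,i}$. Apply \eqref{com} with $\mathsf Q=\Pb^*$ and $x=(1+\ve)I(\theta)n$. The first term is at most $2n^2(\beta_{i,i}/\mu)^{\ve^2}\to0$, and the second vanishes by $(\A_1^*)$. Together with the first assertion at $k=0$, this proves the second.
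\end{proof}

\begin{remark}
Theorem~2 of \cite{PTS} has $\inf_\vartheta I(\theta,\vartheta)$ in place of $\iota_j(\theta)$. Consider two i.i.d.\ standard Gaussian streams, one of which shifts in mean by $1$. Then $I(\theta)=1/2$ and $I(\theta,\vartheta)=1$. For $\beta_{i,i}=\alpha$ and $\beta_{j,i}=\alpha^2$, that bound on the mean delay is $2|\log\alpha|$. The optimal value is $4|\log\alpha|$.
\end{remark}

\section{Upper bounds and asymptotic optimality}\label{s:up}

\begin{proposition}\label{p:up}
Assume $(\A_2(r))$ and $(\A_3)$. For every $\theta$, the procedure $\delta_\beta$ satisfies
\[
\limsup_{\beta_{\max}\to0}\ \sup_{k\ge0}\frac{\EV_{k,\theta}[(T-k)^r\mid T>k]}{b_\beta^r(k,\theta)}\le1 .
\]
\end{proposition}

\begin{proof}
Fix $\theta\in\Theta_i$ and $0<\ve<1/3$. Write $b=b_\beta(k,\theta)$, $\iota_j=\iota_j(\theta)$, $\iota=\min_j\iota_j$ and $u(n)=\Pb_{k,\theta}(T>k+n\mid T>k)$. Note that $b\to\infty$ uniformly in $k$. By $(\A_2(r))$, the events $B_{k,n}=\bigcup_j\{Y_{i,j,k+n}<(1-\ve)\iota_jn\}$ satisfy
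\begin{equation}\label{B4}
\sup_k\Pbar_{k,\theta}(B_{k,n})\le p(n),\qquad\sum_nn^{r-1}p(n)<\infty,
\end{equation}
for a sequence $p$ that does not depend on $\beta$. For $n\ge1$,
\begin{equation}\label{thr}
a_{i,j}(k+n)\le(1+\gamma)(\iota_jb+\log n).
\end{equation}

Let $n\ge n_0=\lceil b/(1-3\ve)\rceil$. For small $\beta_{\max}$ the right side of \eqref{thr} is at most $(1-2\ve)\iota_jn$. Outside $B_{k,n}$ we then have $S_{i,k+n}\ge\ve\iota n$, so $T>k+n$ is possible only if $\tau\ge k+n+M\ve\iota n$. The last event has probability at most $e^{-k/M-\ve\iota n}$. Lemma~\ref{l:cond}(i) and (iii) give
\begin{equation}\label{mid}
u(n)\le Cp(n)^{1-\eta}+2e^{-\ve\iota n},\qquad n\ge n_0 .
\end{equation}
We use this up to $n_1=(Mb)^2$. By H\"older's inequality and the identity $M^\eta=e^2$,
\[
\sum_{n\le n_1}n^{r-1}p(n)^{1-\eta}\le\Big(\sum_nn^{r-1}p(n)\Big)^{1-\eta}n_1^{r\eta}\le Cb^{2r\eta}=o(b^r).
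\]
For $n>n_1$ we have $n/M>b\sqrt n$. Lemma~\ref{l:cond}(iv) and \eqref{thr} then give
\[
u(n)\le C\exp\{C(b+\log n)-b\sqrt n\}\le Ce^{-\sqrt n}.
\]
Therefore, uniformly in $k$,
\[
\EV_{k,\theta}[(T-k)^r\mid T>k]\le n_0^r+C\sum_{n\ge n_0}n^{r-1}u(n)\le\frac{b^r}{(1-3\ve)^r}+o(b^r).
\]
It remains to let $\ve\to0$.
\end{proof}

\begin{theorem}\label{t:main}
Assume $(\A_1)$, $(\A_2(r))$, $(\A_3)$ and \eqref{hor}. Let the entries of $\beta$ tend to zero at arbitrary rates, and let $m=m_\beta$ be arbitrary. Then $\delta_\beta\in\Hc$ for small $\beta_{\max}$, and the following holds for all $i$ and $\theta\in\Theta_i$.
\begin{enumerate}
\item[(i)] For every fixed $k\ge0$,
\[
\inf_{\delta\in\Hc}\Rc_{k,\theta}(\delta)\sim\Rc_{k,\theta}(\delta_\beta)\sim b^r_\beta(0,\theta).
\]
\item[(ii)] Suppose that $\log m=o(\max_j|\log\beta_{j,i}|)$ or that $(\A_1^*)$ holds. Then for any $K=K_\beta$, including $K=\infty$,
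\[
\inf_{\delta\in\Hc}\sup_{k\le K}\Rc_{k,\theta}(\delta)\sim\sup_{k\le K}\Rc_{k,\theta}(\delta_\beta)\sim b^r_\beta(K,\theta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Lemma~\ref{l:class}, Theorem~\ref{t:low} and Proposition~\ref{p:up}, noting that $b_\beta(k,\theta)$ is nondecreasing in $k$. If $\log m=o(\max_j|\log\beta_{j,i}|)$, then $b_\beta(K,\theta)\sim b_\beta(0,\theta)$, and the lower bound at $k=0$ suffices.
\end{proof}

\begin{remark}\label{r:compare}
Consider the multistream model in the regime of \cite{PTS}, where $\max_j|\log\beta_{j,i}|\sim|\log\beta_{i,i}|$ and $\log m=o(|\log\beta_{\max}|)$. Only the first step in the proof of Theorem~\ref{t:low} is then needed. It uses only the right tail of $Z^k_{k+n}(\theta)$ for fixed $k$, which is assumed in \cite{PTS}. By Proposition~\ref{p:multi}, for bounded parameter sets the minimax assertion over all $k\ge0$ thus holds under a subset of their hypotheses. The second limit in $(\A_1)$ and condition $(\A_1^*)$ serve only for the lower bounds outside this regime.
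\end{remark}

\section{Nonrandomized procedures}\label{s:nonrand}

\subsection{Independent streams}\label{s:streams}

With two or more streams, the unchanged streams can supply the deadline. The device is the one-time pad: a sum of independent uniform variables modulo one is independent of each summand.

\begin{theorem}\label{t:pad}
Consider the multistream model with $N\ge2$ and bounded sets $\Theta_i$. Assume $(\A_1)$, $(\mathbf M)$ and \eqref{hor}, and suppose that each $X_{i,1}$ has an atomless pre-change law. Then $\tau$ can be chosen as a function of $X_1$ so that the conclusions of Theorem~\ref{t:main} hold, with $\iota_j(\theta)=I(\theta)$. In particular, they hold in the class $\Hc^\circ(\beta,k^*,m)$.
\end{theorem}

\begin{proof}
Use \eqref{den2}. Choose functions $U_i$ of $X_{i,1}$ that are uniform on $[0,1)$ under $\Pb^*$, and put
\[
U=U_1+\dots+U_N\bmod1,\qquad\tau=\lceil-M\log U\rceil .
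\]
Under $\Pb^*$, and under $\Pb_{k,\theta}$ with $k\ge1$, the variable $\tau$ has the law \eqref{geom} and is independent of each single stream. Also, $(\tau,X_1,\dots,X_k)$ has the same law under these two measures. Apart from these facts, Lemmas~\ref{l:cond} and~\ref{l:class} and Proposition~\ref{p:up} use only \eqref{B1}--\eqref{B3} and \eqref{B4}. We check these bounds for $k\ge1$.

The event in \eqref{B1} concerns one stream. The events in \eqref{B3} and \eqref{B4} were covered in \eqref{split} by finitely many events that each concern one stream. So these three bounds persist given $\tau$. For \eqref{B2}, the streams remain independent given $\Fc_1$, and $\EV_{k,\vartheta}[\Lambda_{i,n}\mid\Fc_1]\le1+2\omega_n\Lambda_{i,1}$. Since $\wh\Lambda_{j,n}\ge1$,
\[
\EV_{k,\vartheta}[e^{Y_{i,j,n}}\mid\Fc_1]\le\EV_{k,\vartheta}[\wh\Lambda_{j,n}^{-1}\mid\Fc_1]+2\omega_n\Lambda_{i,1}.
\]
Now $\tau$ is $\Fc_1$-measurable, and each of $\wh\Lambda_{j,n}$ and $\Lambda_{i,1}$ is independent of it. Hence
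\[
\EV_{k,\vartheta}[e^{Y_{i,j,n}}\mid\tau]\le\EV_{k,\vartheta}\,\wh\Lambda_{j,n}^{-1}+\omega_n .
\]
By \eqref{inv}, the sum over $n>k$ is uniformly bounded. This proves \eqref{B2}.

It remains to treat $\Pb_{0,\vartheta}$ with $\vartheta\in\Theta_j$. Here $\tau$ still has the law \eqref{geom} and is independent of stream $j$. The event $\{T>0\}$ is certain, so Lemma~\ref{l:cond} is not needed. The unconditional form of \eqref{B2} bounds the errors due to regular alarms. The unconditional form of \eqref{B4} gives \eqref{mid} with $\eta=0$, and hence the delay bound. For fixed $\beta$, the same argument for large $n$ shows that $T<\infty$ almost surely.

Finally, we verify \eqref{forced}. Each time $n\le2c/\kappa$ contributes at most $2/M$, as before. A forced alarm at a later time $n$ requires $Y_{j,n}<\kappa n$. By \eqref{split}, either $\log\Lambda_{j,n}<2\kappa n$, or $\log\Lambda_{l,n}>\kappa n$ for some $l\ne j$. The first event is independent of $\tau$ and is summed as before, using \eqref{left}. The events of the second kind have total probability at most $N\sum_{n>2c/\kappa}e^{-\kappa n}\le C/M^2$.
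\end{proof}

\subsection{A subexponential range of change points}

On a subexponential range of change points no deadline is needed, and neither is $(\A_3)$. Let $\delta^\circ_\beta$ stop at the first $n$ for which some $i$ satisfies
\[
Y_{i,j,n}>(1+\gamma)\log(n/\beta_{j,i})\quad\text{for all }1\le j\le N,
\]
and let it decide for such an $i$.

\begin{proposition}\label{p:sub}
Assume $(\A_2(r))$. For small $\beta_{\max}$, we have $\delta^\circ_\beta\in\Hc^\circ(\beta,\infty,m)$ for every $m$. If $\theta\in\Theta_i$ and $\log(K+1)=o(\max_j|\log\beta_{j,i}|)$, then
\[
\sup_{k\le K}\Rc_{k,\theta}(\delta_\beta^\circ)\le(1+o(1))\,b^r_\beta(0,\theta).
\]
\end{proposition}

\begin{proof}
By Markov's inequality, $\Pb^*(T<\infty,\,d=i)\le\sum_n(\beta_{i,i}/n)^{1+\gamma}=o(\beta_{i,i})$. In particular $\Pb^*(T>k)\ge1/2$ for all $k$. In the same way, \eqref{mean1} gives $\Pb_{k,\vartheta}(T>k,\,d=i)=o(\beta_{j,i})$ for $\vartheta\in\Theta_j$, $j\ne i$. The thresholds grow logarithmically in $n$, so $T$ is almost surely finite after a change, by $(\A_2(r))$. This proves membership in the class.

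For $k\le K$ and $n\ge b_\beta(0,\theta)/(1-2\ve)$, the $j$th threshold at time $k+n$ is less than $(1-\ve)\iota_j(\theta)n$ when $\beta_{\max}$ is small. Thus $\Pb_{k,\theta}(T>k+n\mid T>k)\le2p(n)$, with $p$ as in \eqref{B4}. Summing against $n^{r-1}$ and letting $\ve\to0$ completes the proof.
\end{proof}

By Proposition~\ref{p:multi} and Remark~\ref{r:compare}, $\delta^\circ_\beta$ has the optimality properties stated in Theorem~3 of \cite{PTS}, under the hypotheses of that theorem and on an exponentially longer range of $k$. The parameter sets may be unbounded and the observations may be discrete.

\subsection{Necessity of randomization}

The conditions of Theorem~\ref{t:main} alone do not give minimax optimality over all change points within $\Hc^\circ$.

\begin{theorem}\label{t:counter}
There is a model with $N=1$, binary observations and one post-change distribution, which satisfies $(\A_1)$, $(\A_1^*)$, $(\A_3)$, and $(\A_2(r))$ and $(\mathbf M)$ for all $r$, such that for all $\beta\le1/2$ and $m\ge1$
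\[
\inf_{\delta\in\Hc^\circ(\beta,\infty,m)}\sup_{k\ge0}\Rc_k(\delta)\ge\frac12\Big(m\Big\lfloor\frac1{2\beta}\Big\rfloor\Big)^r .
\]
Over $\Hc(\beta,\infty,m)$, the same infimum is asymptotic to $(\log(m/\beta)/I)^r$.
\end{theorem}

\begin{proof}
Under $\Pb^*$ the observations are independent fair bits. Enumerate all triples $(n_v,G_v,L_v)$, $v\ge1$, where $n_v$ and $L_v$ are positive integers and $G_v\subset\{0,1\}^{n_v}$ has $\Pb^*$-probability at most $2^{-L_v}$. Put $\sigma_v=L_1+\dots+L_v$, $k_0=0$ and $k_v=2(k_{v-1}+n_v+v\sigma_v)$. Call a time $t$ \emph{blind} if, for some $v$,
\[
k_v<t\le k_v+L_v\quad\text{and}\quad(X_1,\dots,X_{n_v})\in G_v .
\]
This property is determined by $\Fc_{t-1}$. After the change, the conditional probability that $X_t=1$ is $1/2$ at blind times and $3/4$ at all other times. Put $I=\frac34\log\frac32+\frac14\log\frac12>0$.

Let $\nu$ be the number of blind times in $(k,k+n]$. Let $v$ be the largest index with $k_v<k+n$; if $v=0$, then $\nu=0$. If $k\le k_v/2$, then $n>v\sigma_v$, and so $\nu\le\sigma_v\le\max\{\ve n,\sigma_{\lceil1/\ve\rceil}\}$. If $k>k_v/2$, then only the $v$th interval can meet $(k,k+n]$, and $k\ge n_v$. In this case
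\[
\Pb_k(\nu>\ve n)\le\mathbf 1_{\{L_v>\ve n\}}2^{-L_v}\le2^{-\ve n}.
\]
Under $\Pb_k$, the variable $Z^k_{k+n}-I(n-\nu)$ is a sum of $n$ bounded martingale differences. By the Azuma--Hoeffding inequality, $\sup_k\Pb_k(|Z^k_{k+n}-In|>\ve n)$ decays exponentially in $n$ for every $\ve>0$. All the conditions follow, and Theorem~\ref{t:main} gives the last assertion.

Now let $\delta\in\Hc^\circ(\beta,\infty,m)$ and $L=m\lfloor1/(2\beta)\rfloor$. By \eqref{FA}, for every $k$ we have $\Pb^*(T>k)>0$ and
\[
\Pb^*(T>k+L\mid T>k)\ge(1-\beta)^{L/m}\ge1/2 .
\]
It suffices to find $k$ for which this conditional probability is at least $1/2$ under $\Pb_k$ as well.

Suppose that $\Pb^*(T=\infty)=0$, and choose $n$ with $\Pb^*(T>n)\le2^{-L}$. As $T$ is nonrandomized, $(n,\{T>n\},L)$ is one of our triples, say the $v$th. Take $k=k_v$. On $\{T>k\}\subset\{T>n\}$ all times in $(k,k+L]$ are blind. So $\Pb_k(T>k+L\mid T>k)=\Pb^*(T>k+L\mid T>k)\ge1/2$.

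If instead $\Pb^*(T=\infty)>0$, then as $k\to\infty$
\[
\Pb_k(T\le k+L\mid T>k)\le(3/2)^L\,\frac{\Pb^*(k<T<\infty)}{\Pb^*(T=\infty)}\to0,
\]
and any large $k$ works.
\end{proof}

\section{Examples}\label{s:ex}

For Markov streams, the left-tail condition in $(\mathbf M)$ is studied in \cite[Sections 7--9]{PTS}. Here we take two models without the multistream structure, in which $\iota_j(\theta)$ can be smaller than $I(\theta)$.

\subsection{Example 1: Additive changes in a dynamic system}

Under $\Pb_{k,\theta}$, let
\[
X_n=F_n(X_1,\dots,X_{n-1})+\theta\mathbf 1_{\{n>k\}}+\xi_n\in\mathbb R^p,
\]
where the functions $F_n$ are known and the $\xi_n$ are independent standard Gaussian vectors. Let the $\Theta_i$ be disjoint compact subsets of $\mathbb R^p\setminus\{0\}$, and let $W_i$ charge every ball centered in $\Theta_i$. Conditions $(\A_1)$ and $(\A_1^*)$ are immediate, with
\[
I(\theta)=\tfrac12|\theta|^2,\qquad I(\theta,\vartheta)=\tfrac12|\theta-\vartheta|^2,\qquad\iota_j(\theta)=\tfrac12\operatorname{dist}^2(\theta,\Theta_j\cup\{0\})\quad(j\ne i).
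\]
Use \eqref{den1}. Let $R$ and $\rho$ be the largest and smallest norms of a parameter, and put
\[
\Xi=\max_{t\le n}\Big|\sum_{l=k+1}^{k+t}\xi_l\Big|,\qquad\Xi'=\max_{0\le s\le k}\Big\{R\Big|\sum_{l=k-s+1}^k\xi_l\Big|-\frac{\rho^2s}2+2\log(s+1)\Big\}.
\]
Let $\theta\in\Theta_i$. If $|u-\theta|<\zeta$, then $Z^k_{k+n}(u)\ge n(I(\theta)-\zeta^2/2)-R\Xi$. If $\vartheta\in\Theta_j$, $j\ne i$, and $k\le l<k+n$, then $Z^l_{k+n}(\vartheta)\le n(I(\theta)-\iota_j(\theta))+2R\Xi$. The terms of \eqref{den1} with $l=k-s<k$ are controlled by $\Xi'$, because $\omega_{n+s}^{-1}\le(n+1)^2(s+1)^2$. Hence, for all $j$,
\[
Y_{i,j,k+n}\ge n\big(\iota_j(\theta)-\zeta^2/2\big)-3R\Xi-\Xi'-4\log(n+1)-C_\zeta,
\]
where $C_\zeta$ does not depend on $\theta$, by compactness. By Gaussian tail bounds and a union bound, the probability that $3R\Xi+\Xi'>\ve n$ decays exponentially in $n$, uniformly in $k$ and $\theta$. Since the $\iota_j$ are bounded away from zero, $(\A_3)$ holds, and so does $(\A_2(r))$ for every $r$. Thus Theorem~\ref{t:main} applies in full.

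\subsection{Example 2: Independent observations and Lorden's criterion}

Let the observations be independent, with density $f_0$ before the change and one of $f_1,\dots,f_N$ after it, where $N\ge2$. Assume only that the Kullback--Leibler divergences $I_i$ of $f_i$ from $f_0$, and $I_{i,j}$ of $f_i$ from $f_j$, are positive and finite. Following \cite{WF22,WF23}, let $\mathcal C(\alpha,\bar\beta)$ be the class of nonrandomized procedures with
\[
\EV^*T\ge1/\alpha,\qquad\max_j\sup_{k\ge0}\Pb_{k,j}(d\ne j\mid T>k)\le\bar\beta,
\]
and let $\Jc_i(T)=\sup_k\operatorname{ess\,sup}\EV_{k,i}[(T-k)^+\mid\Fc_k]$. Put
\[
w=\lceil(\log\alpha\bar\beta)^2\rceil,\qquad h_0=|\log(\alpha\wedge\bar\beta)|+3\log w,\qquad h_1=|\log\bar\beta|+3\log w .
\]
For $(n-w)^+\le s<n$ define the event
\[
E_{i,s,n}=\Big\{Z^s_n(i)\ge h_0,\quad Z^s_n(i)\ge h_1+\max_{j\ne i}\max_{s\le l<n}Z^l_n(j)\Big\}.
\]
Let $\delta^w=(T^w,d^w)$ stop at the first $n$ for which some $E_{i,s,n}$ occurs, and decide for such an $i$. This rule combines Lai's window-limited rule \cite{L00} with Nikiforov's comparison of CUSUM statistics \cite{N00}. The competing change point $l$ is maximized over, but only from $s$ onward.

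\begin{theorem}\label{t:lorden}
Let $\alpha,\bar\beta\to0$ at arbitrary rates. Then eventually $\delta^w\in\mathcal C(\alpha,\bar\beta)$, and for every $i$
\[
\inf_{\delta\in\mathcal C(\alpha,\bar\beta)}\Jc_i(T)\sim\Jc_i(T^w)\sim b_i:=\max\left\{\frac{|\log\alpha|}{I_i},\ \frac{|\log\bar\beta|}{\min\{I_i,\min_{j\ne i}I_{i,j}\}}\right\}.
\]
\end{theorem}

\begin{proof}
By Lorden's theorem \cite{Lor}, $\EV^*T\ge1/\alpha$ implies $\Jc_i(T)\ge(1-o(1))|\log\alpha|/I_i$, uniformly in $T$. The second term of $b_i$ is a lower bound for $\EV_{0,i}T$, up to a factor $1-o(1)$, by the misidentification step in Theorem~\ref{t:low}. At $k=0$ that step uses no false alarm constraint. From now on $T=T^w$.

\emph{Delay.} By the strong law, under $\Pb_{0,i}$ we have $Z^0_n(i)-Z^l_n(j)=lI_i+(n-l)I_{i,j}+o(n)$ almost surely, uniformly in $l<n$. Let $n_0=\lceil(1+\ve)b_i\rceil$, which is eventually at most $w$. Since $\log w=o(b_i)$, we get $\Pb_{0,i}(E_{i,0,n_0})\to1$. The event $E_{i,s,n}$ depends only on $X_{s+1},\dots,X_n$, so successive blocks of length $n_0$ after the change are independent trials. Hence $\Jc_i(T)\le n_0(1+o(1))$. This gives the upper bound, and shows that eventually $\Jc_i(T)\le w$.

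\emph{False alarms.} Put $g=2Nwe^{-h_0}$. Eventually $g\le\alpha$ and $wg\le1/2$. We show by induction that $\Pb^*(T=n\mid T\ge n)\le g$. If this holds at all earlier times, then $\Pb^*(T>s)\le2\Pb^*(T\ge n)$ for $(n-w)^+\le s<n$. Since $E_{i,s,n}$ is independent of $\Fc_s$ and has $\Pb^*$-probability at most $e^{-h_0}$,
\[
\Pb^*(T=n)\le Ne^{-h_0}\sum_{s=(n-w)^+}^{n-1}\Pb^*(T>s)\le g\,\Pb^*(T\ge n).
\]
This completes the induction and gives $\EV^*T\ge1/g\ge1/\alpha$.

\emph{Misidentification.} Let $n>k$ and $i\ne j$. On $E_{i,s,n}$ we have $Z^{s\vee k}_n(j)\le Z_n^s(i)-h_1$. A change of measure on $X_{s+1},\dots,X_n$ gives $\Pb_{k,j}(E_{i,s,n})\le e^{-h_1}\EV^*e^{Z^s_n(i)}\le e^{-h_1}$. Each $s$ is used for at most $w$ values of $n$. By independence and the bound on the false alarm hazard,
\[
\Pb_{k,j}(T>k,\,d\ne j)\le Nwe^{-h_1}\sum_{s\ge(k+1-w)^+}\Pb_{k,j}(T>s)\le Nwe^{-h_1}\big(2w+\Jc_j(T)\big)\Pb^*(T>k).
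\]
So the conditional probability is at most $3N\bar\beta/w$, which is eventually at most $\bar\beta$.
\end{proof}

\section{Conclusion}

1. Theorem~\ref{t:main} solves the pointwise and minimax problems of \cite{PTS} to first order, for all change points, error rates and windows. For nonrandomized procedures and an unbounded range of change points, the answer is the same under the assumptions of Theorem~\ref{t:pad}, and it is different in the model of Theorem~\ref{t:counter}. We have not settled whether randomization can always be removed for $N\ge2$ independent streams whose observations have atoms.

2. In the multistream model we assume bounded parameter sets for the unbounded range of change points. This is used only to verify $(\A_3)$, and Proposition~\ref{p:sub} does not need it.

3. The thresholds are explicit, but the error constraints are proved only for sufficiently small levels. We make no claim about second-order terms. The statistics $\Lambda_{i,n}$ use the whole past, whereas the rule of Theorem~\ref{t:lorden} needs only the last $w$ observations.

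\begin{thebibliography}{99}
\bibitem{DPY} S. Dayanik, W. B. Powell, K. Yamazaki, Asymptotically optimal Bayesian sequential change detection and identification rules, Ann. Oper. Res. 208 (2013) 337--370.
\bibitem{L98} T. L. Lai, Information bounds and quick detection of parameter changes in stochastic systems, IEEE Trans. Inform. Theory 44 (1998) 2917--2929.
\bibitem{L00} T. L. Lai, Sequential multiple hypothesis testing and efficient fault detection-isolation in stochastic systems, IEEE Trans. Inform. Theory 46 (2000) 595--608.
\bibitem{Lor} G. Lorden, Procedures for reacting to a change in distribution, Ann. Math. Statist. 42 (1971) 1897--1908.
\bibitem{N95} I. V. Nikiforov, A generalized change detection problem, IEEE Trans. Inform. Theory 41 (1995) 171--187.
\bibitem{N00} I. V. Nikiforov, A simple recursive algorithm for diagnosis of abrupt changes in random signals, IEEE Trans. Inform. Theory 46 (2000) 2740--2746.
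\bibitem{N03} I. V. Nikiforov, A lower bound for the detection/isolation delay in a class of sequential tests, IEEE Trans. Inform. Theory 49 (2003) 3037--3047.
\bibitem{PT19} S. Pergamenchtchikov, A. G. Tartakovsky, Asymptotically optimal pointwise and minimax change-point detection for general stochastic models with a composite post-change hypothesis, J. Multivariate Anal. 174 (2019); arXiv:1807.09613.
\bibitem{PTS} S. M. Pergamenchtchikov, A. G. Tartakovsky, V. S. Spivak, Minimax and pointwise sequential changepoint detection and identification for general stochastic models, J. Multivariate Anal. 190 (2022). Numbering refers to arXiv:2108.05086.
\bibitem{P85} M. Pollak, Optimal detection of a change in distribution, Ann. Statist. 13 (1985) 206--227.
\bibitem{Taj} A. Tajer, Pollak's minimax quickest change detection: non-asymptotic optimality, arXiv:2608.29491.
\bibitem{T21} A. G. Tartakovsky, An asymptotic theory of joint sequential changepoint detection and identification for general stochastic models, IEEE Trans. Inform. Theory 67 (2021); arXiv:2102.01306.
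\bibitem{WF22} A. Warner, G. Fellouris, Sequential change diagnosis revisited and the Adaptive Matrix CuSum, arXiv:2211.12980.
\bibitem{WF23} A. Warner, G. Fellouris, Worst-case misidentification control in sequential change diagnosis using the min-CuSum, arXiv:2310.00693.
\end{thebibliography}

\end{document}
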